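\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
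\DeclareMathOperator{\mpt}{mpt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Regularity and multiplicity of seminormal semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a standard graded seminormal semigroup ring $R$ of codimension at least two has regularity at most $\frac23(\deg R-\codim R+1)$, over any field, and that the constant $\frac23$ is optimal. This settles the Eisenbud--Goto conjecture for seminormal semigroup rings and determines when equality holds in it. We also bound the regularity of arbitrary toric rings, and of $F$-pure rings, in terms of the multiplicity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The local cohomology of a seminormal semigroup ring $R=\kk[M]$ is concentrated in the negative of the cone of $M$, by work of Bruns, Li and R\"omer \cite{BLR}. De Stefani, Monta\~no and N\'u\~nez-Betancourt made this quantitative. They defined the \emph{pure threshold} $\mpt(M)$, the supremum of the degrees of the pure translates of $M$ in the monoids $\frac1mM$, and proved \cite[Theorem A]{DMN} that
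\begin{equation}\label{eqDMN}
a_i(R)\leq-\mpt(M)\quad\text{for all $i$,}\qquad\text{hence}\qquad \reg R\leq \rank M-\mpt(M).
\end{equation}
Here $a_i(R)$ is the top degree of $H^i_\m(R)$ and $\reg R=\max_i\{a_i(R)+i\}$. This estimate does not distinguish between the cohomological degrees, and it can exceed the regularity by an arbitrary amount. We strengthen it when $M$ is \emph{homogeneous}, that is, when $R$ is standard graded.

\begin{theoremx}[Theorem \ref{ThmMain}]\label{A}
Let $M$ be a homogeneous seminormal monoid such that $R=\kk[M]$ has codimension at least two. Then
\[
a_i(R)\leq-\max\Big\{\mpt(M),\ i-\tfrac23(\deg R-\codim R+1)\Big\}\quad\text{for all $i$.}
\]
In particular,
\[
\reg R\leq\min\Big\{\rank M-\mpt(M),\ \tfrac23(\deg R-\codim R+1)\Big\}.
\]
\end{theoremx}

The first term is \eqref{eqDMN}; the second one is new. Example \ref{Ex} shows that the second term is attained by rings of arbitrarily large regularity. It also gives rings of every codimension $c\geq2$ for which Theorem \ref{A} yields the exact value $\reg R=2$, while the bound in \eqref{eqDMN} is at least $c+1$.

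Eisenbud and Goto \cite{EG} conjectured that $\reg R\leq\deg R-\codim R$ for every standard graded domain over an algebraically closed field. McCullough and Peeva \cite{MP} disproved this, but the case of semigroup rings is open. That case is known for Cohen--Macaulay rings \cite{EG}, for curves \cite{GLP}, in codimension two \cite{PS}, and for some simplicial monoids \cite{HeHi,GGG}. The closest result to ours is due to Nitsche \cite{Nit}, who proved the inequality for monoids that are both seminormal and simplicial. Theorem \ref{A} removes the simplicial hypothesis, and it shows that the inequality is rarely sharp.

\begin{theoremx}[Corollary \ref{CorEG}]\label{B}
If $M$ is a homogeneous seminormal monoid, then
$\reg R\leq\deg R-\codim R$.
When $\codim R\geq1$, equality holds if and only if $\codim R=1$ or $\deg R\leq\codim R+2$.
\end{theoremx}

Nitsche's proof decomposes $R$ into monomial ideals of a Noether normalization, which requires a simplicial cone. We argue differently. A class in $H^i_\m(R)$ singles out certain faces of the cone, and Castelnuovo's classical estimate applies to each of them. Starting from one such face, we add the remaining generators of $M$ one at a time and compare the growth of the volume with the growth of the dimension. The only steps in which the volume grows too slowly create parallel segments, and seminormality prevents these from increasing the regularity.

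We also obtain two weaker bounds in larger classes of rings.

\begin{theoremx}[Corollary \ref{CorToric} and Theorem \ref{ThmFpure}]\label{C}\
\begin{enumerate}
\item For every homogeneous affine monoid $M$, we have $\reg R\leq2(\codim R)(\deg R)^2$.
\item If $R$ is an equidimensional $F$-pure standard graded algebra over an algebraically closed field of prime characteristic, then $\reg R\leq\deg R-1$.
\end{enumerate}
\end{theoremx}

Part (1) improves the recent bound $(\deg R)^{\deg R}(\deg R-1)$ of Caviglia and Hilmer \cite{CH} to a cubic one. Part (2) is motivated by the viewpoint of \cite{DMN} that seminormality is a monoid form of $F$-purity.

Theorem \ref{A} is best possible as a linear bound in $\deg R-\codim R$. We do not determine the best bound as a function of $\deg R$ and $\codim R$ separately when $\codim R\geq3$; see Question \ref{Q}.

\begin{notation}\label{Not}
Let $\kk$ be any field. Let $M$ be an affine monoid with minimal generating set $A$, and assume that there is a linear form $|\cdot|$ which equals $1$ on $A$. All degrees, including those defining $\mpt(M)$, refer to this form. We set $R=\kk[M]$, with homogeneous maximal ideal $\m$, and $d=\rank M$. The monoid $M$ is \emph{seminormal} if $b\in\ZZ M$ and $2b,3b\in M$ imply $b\in M$.
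\end{notation}

\section{Background}

\subsection{Configurations and volumes}
A \emph{configuration} is a finite set $B$ of rational vectors of degree one. We write $\ZZ B$, $\RR B$ and $C(B)$ for the group, the vector space and the cone that it generates. Let $\delta(B)$ be the normalized volume of $\conv B$ with respect to the lattice $\ZZ B$, with $\delta(\emptyset)=1$, and set
\[
d(B)=\dim\RR B,\qquad c(B)=\#B-d(B),\qquad e(B)=\delta(B)-c(B).
\]
Then $\deg R=\delta(A)$ and $\codim R=c(A)$.

A \emph{face} of $B$ is the intersection of $B$ with a face of $C(B)$. The \emph{join} $G\vee H$ of two faces is the smallest face containing both. A point $y\in B$ is an \emph{apex} if $y\notin\RR(B\setminus\{y\})$. In that case every vector of $\RR B$ has a well-defined coefficient at $y$.

We use the following standard facts about adding a point $\gamma$ to $B$.
\begin{itemize}
\item[(V1)] If $\gamma\notin\RR B$, then $\delta$ and $c$ do not change.
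\item[(V2)] If $\gamma\in\RR B\setminus\ZZ B$, then $\delta(B\cup\{\gamma\})\geq2\delta(B)$.
\item[(V3)] If $\gamma\in\ZZ B$, then $\delta$ increases by $\sum_E\max\{0,-v_E(\gamma)\}\vol(E)$. Here $E$ runs over the facets of $B$, $v_E$ is the primitive inner normal on $\ZZ B$, and $\vol(E)\geq\delta(E)$ is the normalized volume with respect to $\ZZ B\cap\RR E$.
\end{itemize}
In particular, $\delta$ is monotone under inclusion, and so is $c$.

A \emph{direction} is a nonzero rational vector $x$ of degree zero. We denote by $B/x$ the image of $B$ modulo $\RR x$. It is a configuration, regarded as a set without repetitions, and $\delta(B/x)$ is computed in the lattice that it generates.

\subsection{Local cohomology}
Let $a\in\ZZ A\cap C(A)$. A face $G$ of $A$ is \emph{good} for $a$ if $a\in\ZZ G$. Let $K$ be the cochain complex over $\kk$ of the face lattice of $A$, with the face $G$ in degree $d(G)$. The good faces span a subcomplex $K_a\subseteq K$.

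\begin{theorem}[{\cite[Theorems 2.1 and 4.3, Proposition 4.4]{BLR}}]\label{ThmBLR}
For any $M$ as in Notation \ref{Not} and any $a\in\ZZ A\cap C(A)$, we have $H^i_\m(R)_{-a}\cong H^i(K_a)$. If $M$ is seminormal, then all other multigraded components of $H^i_\m(R)$ vanish. Moreover, for every face $G$, a seminormal $M$ contains each point of $\ZZ G$ in the relative interior of $C(G)$.
\end{theorem}

The next lemma is Castelnuovo's argument, stated for configurations.

\begin{lemma}\label{Castelnuovo}
Let $B$ be a configuration and let $b\in\ZZ B\cap C(B)$ be such that $b\notin\ZZ E$ for every facet $E$ of $B$. If $\rho=d(B)-|b|\geq1$, then $c(B)\geq1$ and
\[
\delta(B)\geq(\rho-1)c(B)+2\geq\rho+1.
\]
In particular, if $\rho\geq2$ and $c(B)\geq2$, then $e(B)\geq2\rho-2$.
\end{lemma}

\begin{proof}
Let $P=\mathbb{C}[\NN B]$ and $n=d(B)$. By Theorem \ref{ThmBLR} we have $a_n(P)+n\geq\rho$, so $P$ is not a polynomial ring. The long exact sequence of local cohomology shows that $a_n+n$ does not decrease under a general hyperplane section, where $n$ is the current dimension. After $n-1$ sections we reach $\delta(B)$ points in linearly general position in $\mathbb{P}^{c(B)}$. They impose independent conditions on forms of degree $\lceil(\delta(B)-1)/c(B)\rceil$ \cite[Chapter III]{ACGH}. Hence $\rho\leq\lceil(\delta(B)-1)/c(B)\rceil$.
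\end{proof}

\subsection{Ehrhart theory}\label{SubEhrhart}
Let $(h_0^*,\ldots,h_s^*)$, with $h^*_s\neq0$, be the $h^*$-vector of $\conv A$ with respect to $\ZZ A$. Then $h_0^*=1$, $h_1^*\geq c(A)$ and $\sum h_t^*=\delta(A)$. The least degree of a point of $\ZZ A$ in the interior of $C(A)$ is $d-s$, and there are exactly $h_s^*$ such points of that degree. Since $A$ spans the lattice, a theorem of Hofscheier, Katth\"an and Nill \cite[Theorem 1.4]{HKN} gives $h_t^*\geq h_1^*$ for $1\leq t<s$. Therefore
\begin{equation}\label{eqHKN}
e(A)\geq1+(s-2)c(A)+h_s^*\qquad\text{if }s\geq2.
\end{equation}

\section{Growth of volumes along chains}

In this section $M$ need not be seminormal. We first estimate the effect of one new linear relation on the volume.

\begin{lemma}\label{Circuit}
Let $B'=B_0\sqcup Y$ be a configuration such that $\#Y\geq2$ and $Y$ is minimally linearly dependent modulo $\RR B_0$. Let
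\[
\textstyle\sum_{y\in Y}\lambda_yy=x\in\ZZ B_0
\]
be a generator of the group of integral relations of $Y$ modulo $\ZZ B_0$. Choose its sign so that $\Lambda=\sum_{\lambda_y>0}\lambda_y$ is at least $\sum_{\lambda_y<0}|\lambda_y|$. Then $\#Y\leq2\Lambda$, and the following hold.
\begin{enumerate}
\item The cones $C(B'\setminus\{y\})$ with $\lambda_y>0$ have disjoint interiors and total volume $\Lambda\delta(B_0)$. In particular, $\delta(B')\geq\Lambda\delta(B_0)$.
\item If $\Lambda=1$, then $Y=\{y,y+x\}$ and $\delta(B')=\delta(B_0)+\ell\,\delta(B_0/x)$, where $x$ is $\ell$ times a primitive vector of $\ZZ B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $\lambda_y$ are nonzero, so $\#Y\leq2\Lambda$.

For (1), we have $\delta(B'\setminus\{y\})=\delta(B_0)$ by (V1), and $\ZZ(B'\setminus\{y\})$ has index $|\lambda_y|$ in $\ZZ B'$. A common interior point of the cones for $y_1\neq y_2$ gives a relation of $Y$ modulo $\RR B_0$ with opposite signs at $y_1$ and $y_2$. This is impossible if $\lambda_{y_1},\lambda_{y_2}>0$.

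For (2), the form of $Y$ is clear. We add $y+x$ to the pyramid $B_0\cup\{y\}$. By (V3), the volume increases by $\sum|v_E(x)|\vol(E)$, where $E$ runs over the facets of $B_0$ with $v_E(x)<0$. The images of these facets subdivide $\conv(B_0/x)$, and the image of $E$ has normalized volume $|v_E(x)|\vol(E)/\ell$.
\end{proof}

\begin{corollary}\label{Strict}
If $\gamma\in\RR B\setminus B$ has degree one and has a nonzero coefficient at an apex of $B$, then $\delta(B\cup\{\gamma\})>\delta(B)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{Circuit} to the set $Y$ formed by $\gamma$ and the apexes at which its coefficient is nonzero.
\end{proof}

We call $B\subseteq A$ \emph{closed} if $A\cap\conv B=B$. Faces are closed. If $B\neq A$ is closed and $\gamma\in A\setminus B$ is chosen with $\conv(B\cup\{\gamma\})$ minimal, then $B\cup\{\gamma\}$ is closed. Thus every face can be enlarged to $A$ through closed sets, one point at a time, as in a placing triangulation.

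\begin{definition}
A \emph{chain} from a face $G$ is such a sequence of closed sets from $G$ to $A$. A step $B\subset B\cup\{\gamma\}$ is \emph{dependent} if $\gamma\in\RR B$. Its \emph{cost} is then
\[
e(B\cup\{\gamma\})-e(B)=\delta(B\cup\{\gamma\})-\delta(B)-1.
\]
We denote by $u$ the number of apexes of $B$ outside $G$ at which $\gamma$ has a nonzero coefficient. If $u\geq1$, we let $Y$ consist of $\gamma$ and these apexes, and we define $B_0$, $\Lambda$, $x$ and $\ell$ as in Lemma \ref{Circuit}. Note that $\delta(B_0)=\delta(B)$ and $u\leq2\Lambda-1$.
\end{definition}

\begin{remark}\label{Monotone}
In a dependent step we have $\gamma\notin C(B)$, so the cost is nonnegative by (V2) and (V3). The other steps do not change $e$. Hence $e(G)\leq e(A)$ for every face $G$. Taking $G=\emptyset$ shows that $\delta(B)\geq c(B)+1$ for every configuration $B$.

Each independent step creates one apex outside $G$, and each dependent step removes $u$ of them. If $A$ has no apex outside $G$, then the numbers $u$ add up to $d-d(G)$.
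\end{remark}

Bounds on the dimension of lattice polytopes that are not pyramids were studied by Nill \cite{Nill}. Chains give the following bound of this kind.

\begin{proposition}\label{Size}
If $A$ has no apex, then $\#A\leq2\delta(A)$.
\end{proposition}

\begin{proof}
Take a chain from $\emptyset$. A dependent step increases the number of non-apexes by $u+1$. After the first one we have $\delta\geq2$, and also $\delta\geq\Lambda\geq(u+1)/2$. Each later one increases $\delta$ by at least $1$. If $u\geq2$, the increase is at least $2(\Lambda-1)\geq\Lambda$. In either case it is at least $(u+1)/2$.
\end{proof}

\section{Minimal good faces}

Throughout this section $M$ is seminormal. We fix $a\in\ZZ A\cap C(A)$, and we let $F$ be the face such that $a$ lies in the relative interior of $C(F)$. Every good face contains $F$. Let $\Sigma_a$ be the simplicial complex of those sets of minimal good faces whose join is not $A$.

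\begin{lemma}\label{Nerve}
We have $H^{d-j}_\m(R)_{-a}\cong\widetilde H_{j-1}(\Sigma_a;\kk)$. If this group is nonzero and $j\geq1$, then for every minimal good face $G$ there are minimal good faces $H_1,\ldots,H_j$, distinct from each other and from $G$, such that
\[
A=G\vee H_1\vee\cdots\vee H_j.
\]
\end{lemma}

\begin{proof}
For a face $H$, let $K(H)\subseteq K$ be spanned by the faces containing $H$. This complex is acyclic if $H\neq A$, and $K(A)$ is $\kk$ in degree $d$. There is an exact Mayer--Vietoris sequence
\[
\cdots\to\bigoplus_{\#J=2}K\big(\textstyle\bigvee J\big)\to\displaystyle\bigoplus_{\#J=1}K\big(\textstyle\bigvee J\big)\to K_a\to0,
\]
where $J$ runs over sets of minimal good faces. It identifies $H^{d-j}(K_a)$ with the $j$-th homology of the full simplex relative to $\Sigma_a$, which is $\widetilde H_{j-1}(\Sigma_a;\kk)$.

A $(j-1)$-cycle that is not a boundary cannot be supported in the star of $G$. So it contains a simplex $\{H_1,\ldots,H_j\}$ whose union with $\{G\}$ is not in $\Sigma_a$.
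\end{proof}

\begin{remark}\label{Apex}
Every apex $y$ of a minimal good face $H$ lies in $F$. Indeed, the coefficient of $a$ at $y$ is a nonnegative integer, and it is not zero because $H\setminus\{y\}$ is not good.
\end{remark}

Apart from Theorem \ref{ThmBLR}, seminormality enters only through the next lemma. It concerns the Lawrence prisms of Batyrev and Nill \cite{BN}.

\begin{lemma}\label{Lawrence}
Let $G$ be a face and let $x\in\RR G$ be a direction with $\delta(G/x)=1$. Then the differences of the elements of some fiber of $G\to G/x$ generate $\ZZ G\cap\RR x$.
\end{lemma}

\begin{proof}
We may assume that $x$ generates $\ZZ G\cap\RR x$. The set $G/x$ is linearly independent by Remark \ref{Monotone}. Let the $l$-th fiber have endpoints $y_l$ and $y_l+n_lx$, with $n_l\geq0$. The claim is clear if $\sum n_l=1$. Otherwise, $x+\sum y_l$ is in the relative interior of $C(G)$, so it belongs to $M$. It is then a sum of one element from each fiber, and thus $y_l+x\in G$ for some $l$.
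\end{proof}

\begin{lemma}\label{Columns}
Let $x$ be a direction, and let $Y_1$, $Y_2$ be the fibers of $A\to A/x$ over two distinct apexes. If $Y_1$ and $Y_2$ are disjoint from $F$, then no minimal good face meets both.
\end{lemma}

\begin{proof}
Suppose that $H$ meets both. If $H\cap Y_l$ were a single point, it would be an apex of $H$ outside $F$. So $H\cap Y_l$ has at least two points, and hence $Y_l\subseteq H$. By Lemma \ref{Lawrence} for the face $Y_1\cup Y_2$, we may assume that the differences in $Y_2$ are integral combinations of differences in $Y_1$. Write $a$ as an integral combination of $H$. The coefficients on $Y_2$ add up to zero, because $a\in\RR F$. Hence the face $H\setminus Y_2$ is good, a contradiction.
\end{proof}

\begin{proposition}\label{Base}
Let $G$ be a minimal good face with $\rho_0=d(G)-|a|\geq3$, and let $\phi$ be the minimum of $\delta(G/x)$ over all directions $x$. Then $\delta(G)\geq4$, $\phi\geq2$, and
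\[
2e(G)+2-3\rho_0\geq\max\{2-2\phi,\ 3-\delta(G)\}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{Castelnuovo} gives $c(G)\geq1$ and $\delta(G)\geq\rho_0+1\geq4$. If $x\notin\RR G$, then $\delta(G/x)=\delta(G)$. So it suffices to bound $\delta(G/x)$ for $x\in\RR G$.

Suppose that $\delta(G/x)=1$. Then $G\to G/x$ has $d(G)-1$ fibers, and the image of $a$ has nonnegative integer coordinates in the basis $G/x$. Consider the union of the fibers with a positive coordinate and the fiber given by Lemma \ref{Lawrence}. It is a good face, so it equals $G$. Hence $|a|\geq d(G)-2$, a contradiction. Thus $\phi\geq2$.

If $c(G)\geq2$, then $2e(G)+2-3\rho_0\geq\rho_0-2>0$ by Lemma \ref{Castelnuovo}, and we are done. If $c(G)=1$, then
\[
2e(G)+2-3\rho_0\geq2-\rho_0\geq3-\delta(G),
\]
and it remains to show that $\rho_0\leq2\phi$.

Let $Z$ be the support of the unique linear relation of $G$. The other $q$ points of $G$ are apexes, and $d(G)=\#Z-1+q$. By minimality, $a$ has a positive integer coefficient at each apex and a nonzero component in $C(Z)$. Hence $|a|\geq q+1$, and so $\#Z\geq\rho_0+2$. Let $Z^+$ be a side of the relation with $\#Z^+\geq\#Z/2$. The sum of the points of $G\setminus Z^+$ is in the relative interior of $C(G)$, and it has degree $d(G)+1-\#Z^+$. Its image is in the relative interior of $C(G/x)$, which has dimension $d(G)-1$. Lemma \ref{Castelnuovo} now gives $\delta(G/x)\geq\#Z^+-1\geq\rho_0/2$.
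\end{proof}

\section{Applications to affine semigroup rings}

The following proposition is the main step towards Theorem \ref{A}.

\begin{proposition}\label{Key}
Let $M$ be seminormal. Assume that $H^{d-j}_\m(R)_{-a}\neq0$ with $j\geq1$, and that some minimal good face $G$ has $\rho_0=d(G)-|a|\geq3$. Then $\rho=d-j-|a|$ satisfies $3\rho\leq2e(A)+2$.
\end{proposition}

\begin{proof}
\emph{Step 1: surpluses.} Write $A=G\vee H_1\vee\cdots\vee H_j$ as in Lemma \ref{Nerve}. An apex of $A$ must belong to one of these faces, so it lies in $F\subseteq G$ by Remark \ref{Apex}. Fix a chain from $G$. Define the \emph{surplus} of a dependent step $B\subset B\cup\{\gamma\}$ as
\[
\sigma=2\cdot\text{cost}-3u.
\]
Set $\Theta_0=2e(G)+2-3\rho_0$. By Remark \ref{Monotone}, we need to show that
\[
\Theta:=2e(A)+2-3\rho=\Theta_0+3j+\textstyle\sum\sigma
\]
is nonnegative. Steps with $u=0$ have $\sigma\geq0$. For $u\geq1$, Lemma \ref{Circuit} and the inequality $\delta(B)\geq4$ give
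\begin{align}
\sigma&\geq2(\Lambda-1)(\delta(B)-3)-5\geq2\delta(B)-11&&\text{if }\Lambda\geq2,\label{eqBig}\\
\sigma&\geq2\delta(B)-5&&\text{if }\Lambda\geq2\text{ and }u=1,\label{eqOne}\\
\sigma&=2\ell\,\delta(B/x)-5\geq2\phi-5&&\text{if }\Lambda=1,\label{eqCol}
\end{align}
where $\phi\geq2$ is as in Proposition \ref{Base}.

We call a step \emph{cheap} if $\Lambda=1$ and $\ell\,\delta(B/x)=2$. A cheap step has $\sigma=-1$, and every other step with $\Lambda=1$ has $\sigma\geq1$. Since $G$ is a proper face and $A$ has no apex outside $G$, there is a dependent step, and the first one has $u\geq1$. After it we have $\delta(B)\geq6$. Thus every later step with $u\geq1$ is cheap or has $\sigma\geq1$.

\smallskip
\emph{Step 2: chains without cheap steps.} If the first dependent step has $\Lambda=1$, then \eqref{eqCol} and Proposition \ref{Base} give
\[
\Theta\geq(2-2\phi)+3+(2\phi-5)=0.
\]
If it has $\Lambda\geq2$, then \eqref{eqBig} and Proposition \ref{Base} give
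\[
\Theta\geq(3-\delta(G))+3+(2\delta(G)-11)=\delta(G)-5.
\]
Suppose that $\Theta<0$. Then $\delta(G)=4$ and all these estimates are equalities. So the first dependent step has $\Lambda=2$ and $u=3$, and it exactly doubles the volume. All later dependent steps have $u=0$ and cost zero. It follows that the first one produces a set $G\sqcup Y$ spanning $\RR A$, where
\[
Y=\{y_1,y_2,z_1,z_2\}\qquad\text{and}\qquad y_1+y_2=z_1+z_2+x,\quad x\in\ZZ G.
\]
The two cones in Lemma \ref{Circuit} (1) cover $C(G\cup Y)$, so one of them contains $y_1+y_2$. This means that $x\in C(G)$. As $|x|=0$, we get $x=0$.

Therefore $\ZZ(G\cup Y)=\ZZ G\oplus\ZZ Y$, and every facet $E$ of $G\cup Y$ contains $G$ or $Y$. In particular, $\delta(E)\geq2$. By (V2) and (V3), a further step would have positive cost, so $A=G\cup Y$. But then $H_1\cap G$ is good, which contradicts the choice of $H_1$.

\smallskip
\emph{Step 3: chains with $m\geq1$ cheap steps.} Now $\phi=2$, and so $\Theta_0\geq-2$. Let $x$ be the direction of the last cheap step, and use bars for images modulo $\RR x$. Every set $B$ in the chain, up to and including the result of that step, has $\delta(\bar B)=2$. In particular $x\in\RR G$, because $\delta(G)\geq4$. By Corollary \ref{Strict}, in this part of the chain an apex of $\bar B$ remains an apex.

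If a step in this part has $u\geq1$, then $\bar\gamma$ has a nonzero coefficient at $\bar y$ for some apex $y\notin G$ of $B$. Since $\bar y$ is an apex of $\bar B$, the same corollary forces $\bar\gamma=\bar y$. Hence $u=1$ and $\gamma-y\in\RR x$. This applies to the first dependent step. By \eqref{eqOne} and Step 1, every step of the chain that is not cheap therefore has $\sigma\geq0$, and
\begin{equation}\label{eqTheta}
\Theta\geq3j-2-m+\sum_{\text{not cheap}}\sigma.
\end{equation}
Moreover, the cheap steps give $m$ distinct points $\bar y_1,\ldots,\bar y_m$, which are apexes of $\bar B$ right after the last cheap step. Their fibers $Y_1,\ldots,Y_m$ are disjoint from $G$, and each has at least two points.

Suppose first that all $\bar y_l$ are apexes of $\bar A$. The complement of each of their fibers in $A$ is a proper face containing $G$, so each fiber meets some $H_t$. Lemma \ref{Columns} yields $j\geq m$, and then $\Theta\geq2m-2\geq0$.

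Otherwise, let $B\subset B\cup\{\gamma\}$ be the first step after which some $\bar y_l$ is no longer an apex. This step is dependent and is not cheap. We have $\bar\gamma\notin\bar B$ and $\delta(B)\geq4+2m$, and we now take the fibers $Y_l$ in this set $B$. By \eqref{eqTheta}, it suffices to show that this step has $\sigma\geq m-1$. There are three cases.

(a) If $u\geq1$ and $\Lambda\geq2$, then $\sigma\geq4m-3$ by \eqref{eqBig}.

(b) If $u\geq1$ and $\Lambda=1$, then the direction $x'$ of the step is not parallel to $x$, because $\bar\gamma\notin\bar B$. We claim that $\delta(B/x')\geq m+2$, so that $\sigma\geq2m-1$. Let $B^\flat=G\cup Y_1\cup\cdots\cup Y_m$. If $x'\in\RR G$, then each $Y_l$ increases the volume modulo $x'$ by Corollary \ref{Strict}. Hence $\delta(B^\flat/x')\geq\phi+m$. If $x'\notin\RR G$, then $x'\notin\RR(B^\flat\setminus Y_l)$ for some $l$. Hence $\delta(B/x')\geq\delta(B^\flat\setminus Y_l)\geq4+(m-1)$.

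(c) If $u=0$, we show that the cost is at least $m-1$. By (V2) we may assume that $\gamma\in\ZZ B$. By (V3) and Remark \ref{Monotone}, it is enough to find a facet $E$ of $B$ with $v_E(\gamma)<0$ and $c(E)\geq m-1$. Write
\[
\bar\gamma=\bar z+\textstyle\sum_lt_l\bar y_l,
\]
where $\bar z$ is in the span of $D=\bar B\setminus\{\bar y_1,\ldots,\bar y_m\}$ and the integers $t_l$ are not all zero. If some $t_l<0$, take $E=B\setminus Y_l$, which contains $G$ and the other $m-1$ fibers. If all $t_l\geq0$, then $|\bar z|\leq0$, and $\bar z\neq0$ because $\bar\gamma\notin\bar B$. So the inner normal of some facet of $D$ is negative on $\bar z$. Extended by zero on the $\bar y_l$, it defines a facet $E$ of $B$ that contains all $Y_l$. Then $c(E)\geq2m-(m+1)=m-1$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{ThmMain}
If $M$ is seminormal and $\codim R\geq2$, then
\[
\reg R\leq\tfrac23(\deg R-\codim R+1).
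\]
Together with \eqref{eqDMN}, this gives Theorem \ref{A}.
\end{theorem}

\begin{proof}
Let $\rho=\reg R$. We need to show that $3\rho\leq2e(A)+2$. Since $e(A)\geq1$, we may assume that $\rho\geq2$, and then it also suffices to show that $e(A)\geq2\rho-2$. By Theorem \ref{ThmBLR}, there are $j\geq0$ and $a\in\ZZ A\cap C(A)$ such that $H^{d-j}_\m(R)_{-a}\neq0$ and $\rho=d-j-|a|$. If $j=0$, then no facet is good, and Lemma \ref{Castelnuovo} gives $e(A)\geq2\rho-2$.

Assume that $j\geq1$, and let $F$ be the face with $a$ in the relative interior of $C(F)$. There are at least two minimal good faces by Lemma \ref{Nerve}, so $F$ is not good. We claim that $|a|\leq d(F)-1$. Write $a$ as a positive combination of linearly independent points of $F$, and reduce the coefficients modulo $\ZZ$ into $(0,1]$. The new point has the same good faces, so it has the same degree by the maximality of $\rho$. Its coefficients are not all $1$, because $a\notin\ZZ F$. This proves the claim.

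Thus every minimal good face $H$ satisfies $d(H)-|a|\geq2$. Lemma \ref{Castelnuovo} and Remark \ref{Monotone} give $e(A)\geq e(H)\geq2$, which settles the case $\rho=2$. Let $\rho\geq3$. By Proposition \ref{Key}, we may assume that $d(H)-|a|=2$, and hence $d(H)=d(F)+1$, for every minimal good face $H$.

Write $A=H_0\vee\cdots\vee H_j$ as in Lemma \ref{Nerve}. For any choice of $y_t\in H_t\setminus F$, the point $a+y_0+\cdots+y_j$ is in the interior of $C(A)$, and it has degree $d-(\rho-1)$. Each set $H_t\setminus F$ has at least two elements by Remark \ref{Apex}. Since $j\geq1$, we obtain at least three such points. In the notation of Subsection \ref{SubEhrhart}, either $s\geq\rho$, or $s=\rho-1$ and $h_s^*\geq3$. In both cases \eqref{eqHKN} gives $e(A)\geq2\rho-2$.
\end{proof}

\begin{corollary}\label{CorEG}
If $M$ is seminormal, then $\reg R\leq\deg R-\codim R$. When $\codim R\geq1$, equality holds if and only if $\codim R=1$ or $\deg R\leq\codim R+2$.
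\end{corollary}

\begin{proof}
The statement is clear for polynomial rings and hypersurfaces. Let $\codim R\geq2$ and $e=e(A)$. The number $\lfloor\frac23(e+1)\rfloor$ equals $e$ for $e\leq2$ and is smaller than $e$ for $e\geq3$. Finally, $\reg R\geq1$, and $\reg R=1$ forces $e=1$ \cite{EG}.
\end{proof}

We now show that Theorem \ref{ThmMain} is sharp.

\begin{example}\label{Ex}
Let $r,N\geq1$. Consider the lattice with basis $x,p,v_1,\ldots,v_N,y_1,\ldots,y_r,z_1,\ldots,z_{r-1}$, where $x$ has degree zero and the other vectors have degree one. Define $z_r$ by $\sum z_l=x+\sum y_l$, and let
\[
A=\{p,\,p+2x\}\cup\{v_l,\,v_l+x\mid1\leq l\leq N\}\cup\{y_l,\,z_l\mid1\leq l\leq r\}.
\]
The set $B_0=\{y_l,z_l\mid 1\leq l\leq r\}$ is linearly independent and has $\delta(B_0/x)=r$. Lemma \ref{Circuit} (2) therefore gives
\[
d=N+2r+1,\qquad\codim R=N+1,\qquad\deg R=r(N+2)+1.
\]

We check that $M=\NN A$ is seminormal. Every $b\in\ZZ A\cap C(A)$ has the form
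\[
b=\alpha p+\textstyle\sum\beta_lv_l+\sum\eta_ly_l+\sum\zeta_lz_l+tx,\qquad t\leq2\alpha+\sum\beta_l,
\]
with nonnegative coefficients. The only freedom is to replace $(\eta_l,\zeta_l,t)$ by $(\eta_l+\theta,\zeta_l-\theta,t+\theta)$. The constraints have integer bounds, so all coefficients can be taken to be integers. It follows that $b\notin M$ precisely when all $\beta_l$ vanish, $t$ is odd, and $\min\eta_l=\min\zeta_l=0$. These conditions pass from $b$ to $3b$, so $M$ is seminormal.

Let $a=p+x$, so that $F=\{p,p+2x\}$. The minimal good faces are $F\cup B_0$ and the $N$ faces $F\cup\{v_l,v_l+x\}$. The complex $\Sigma_a$ is the boundary of an $N$-simplex. By Lemma \ref{Nerve} we have $H^{2r+1}_\m(R)_{-a}\neq0$. Hence $\reg R\geq2r$, and $\mpt(M)\leq1$ by \eqref{eqDMN}. We draw three conclusions.
\begin{enumerate}
\item If $N=1$, then $\reg R=2r=\frac23(\deg R-\codim R+1)$.
\item If $r=1$, then Theorem \ref{ThmMain} gives $\reg R=2$, whereas $\rank M-\mpt(M)\geq N+2$.
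\item If $r\geq2$, then $\reg R>\lceil(\deg R-1)/\codim R\rceil$. So Castelnuovo's bound does not extend from normal to seminormal monoids.
\end{enumerate}
\end{example}

This example suggests the following question. The answer is positive in codimension at most two, by Theorem \ref{ThmMain}. It is also positive whenever $\reg R=a_d(R)+d$, by Lemma \ref{Castelnuovo}. We have not settled it in general.

\begin{question}\label{Q}
If $M$ is homogeneous and seminormal, is $\reg R\leq2(\deg R-1)/(\codim R+1)$?
\end{question}

Our last application to semigroup rings does not require seminormality.

\begin{corollary}\label{CorToric}
For every homogeneous affine monoid $M$, we have $\reg R\leq2(\codim R)(\deg R)^2$.
\end{corollary}

\begin{proof}
An apex of $A$ is a polynomial variable of $R$. Removing it does not change the regularity, the degree or the codimension, so we may assume that $A$ has no apex. Sturmfels proved that $\reg R\leq(\#A)(\deg R)(\codim R)$ \cite[Theorem 4.5]{St}; see also \cite[(7.2)]{PS}. Now apply Proposition \ref{Size}.
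\end{proof}

\section{A bound for $F$-pure rings}

Derksen and Sidman \cite{DS} proved that the ideal of a union of $\delta$ linear subspaces is $\delta$-regular, and Conca and Herzog \cite{CoH} proved the same for a product of $\delta$ linear ideals. We obtain this bound for $F$-pure rings by splitting the variety into linear spaces over a big Cohen--Macaulay algebra. The use of a complex that is exact only off the variety goes back to Gruson, Lazarsfeld and Peskine \cite{GLP}. The injectivity of $\Ext$ into local cohomology was applied to regularity by Dao, De Stefani and Ma \cite{DDM}.

\begin{theorem}\label{ThmFpure}
Let $\kk$ be algebraically closed of prime characteristic, let $S$ be a standard graded polynomial ring over $\kk$, and let $R=S/I$ be graded, equidimensional and $F$-pure. Then $\reg R\leq\deg R-1$.
\end{theorem}

\begin{proof}
We may assume that $I\neq0$ and $\dim R>0$. Let $\delta=\deg R$. Since $R$ is reduced, in general coordinates we have $S=T[y_1,\ldots,y_c]$, where $T$ is a polynomial ring and $T\to R$ is finite and generically \'etale. The $T$-module $R$ is torsion-free of rank $\delta$.

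There are $\delta$ homomorphisms of $T$-algebras from $R$ to an algebraic closure of the fraction field of $T$. They send $y_l$ to elements $s_{\alpha l}$, for $1\leq\alpha\leq\delta$, which have degree one in a finite graded extension domain of $T$. By a theorem of Hochster and Huneke \cite[Theorem 5.15]{HH}, this domain is contained in a $\NN$-graded domain $B$ on which the variables of $T$ form a regular sequence. Hence $B$ is a graded free $T$-module.

Set $S'=B\otimes_TS$ and $\p_\alpha=(y_1-s_{\alpha1},\ldots,y_c-s_{\alpha c})\subseteq S'$. By flatness, $S'/IS'=B\otimes_TR$ embeds in $\operatorname{Frac}(B)\otimes_TR\cong\operatorname{Frac}(B)^\delta$. Therefore $IS'=\bigcap_\alpha\p_\alpha$.

Let $F^\alpha\to S'$ be the part in positive homological degrees of the Koszul complex on the generators of $\p_\alpha$, indexed so that $F^\alpha_t$ is generated in degree $t+1$. Let $Q$ be the mapping cone of $F^1\otimes\cdots\otimes F^\delta\to S'$. Then $Q_0=S'$, and $Q_t$ is free and generated in degree $t+\delta-1$ for $t\geq1$. Since $\prod_\alpha\p_\alpha\subseteq IS'$, the projection factors as
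\[
S'\to Q\to S'/IS'.
\]
After inverting any element of $I$, each map $F^\alpha\to S'$ is a homotopy equivalence, so $Q$ becomes split exact. Thus $Q^*=\Hom_{S'}(Q,S')$ satisfies $H^t(Q^*)\cong H^t_I(Q^*)$. Dualizing the factorization above, we see that the natural map from $\Ext$ to local cohomology factors as
\[
\Ext^t_{S'}(S'/IS',S')\to H^t(Q^*)\to H^t_I(S').
\]

As $R$ is $F$-pure, $\Ext^t_S(R,S)\to H^t_I(S)$ is injective, by a theorem of Singh and Walther \cite[Theorem 1.3]{SW}. The displayed composition is its base change to the free $S$-module $S'$. Hence $\Ext^t_S(R,S)$ embeds in $H^t(Q^*)$, preserving degrees. Since $S'$ is nonnegatively graded, $H^t(Q^*)$ vanishes in degrees less than $-(t+\delta-1)$. Graded local duality now gives $\reg R\leq\delta-1$.
\end{proof}

\begin{remark}
Theorem \ref{ThmFpure} is sharp for every degree $\delta$ and every height $c$. Indeed, the product of $\delta$ ideals generated by disjoint sets of $c$ variables is a squarefree monomial ideal, so it defines an $F$-pure ring. This ring is equidimensional of degree $\delta$, and it has regularity $\delta-1$.
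\end{remark}

\end{document}
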